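# A DIRECT PROOF OF THE RELATION BETWEEN MUTUAL INFORMATION AND CAUSAL ESTIMATION ERROR IN WIENER SPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Gaussian channel with feedback on an abstract Wiener space, the mutual information equals half the causal mean square error. This theorem of Mayer-Wolf and Zakai is proved here without stochastic calculus, under no restriction on the signal beyond causality and finite energy. The proof uses the variational formula for relative entropy, deterministic Gaussian shifts and the mean value theorem.

*AMS subject classifications.* Primary 60G35, 94A17; secondary 28C20.
*Key words and phrases.* Mutual information, causal estimation, relative entropy, abstract Wiener space, feedback.

## 1. Introduction.

A message $x$ sent through the white Gaussian channel produces the output

$$y_t=\int_0^t \dot u_s\,ds+w_t,\qquad 0\le t\le 1, \tag{1.1}$$

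where $w$ is a Brownian motion and the signal $\dot u_s$ is determined by $x$ and by the output up to time $s$. Filtering theory measures the quality of this channel by the causal error

$$\widehat\varepsilon^{\,2}=\int_0^1E\big|\dot u_t-E(\dot u_t\mid y_s,\ s\le t)\big|^2\,dt, \tag{1.2}$$

and information theory measures it by the mutual information $I(x;y)$. The two measures are related by

$$I(x;y)=\tfrac12\,\widehat\varepsilon^{\,2}. \tag{1.3}$$

This was proved by Duncan [4] without feedback, and by Kadota, Zakai and Ziv [9] with feedback. Following a suggestion in [17], Mayer-Wolf and Zakai [13] extended it to an abstract Wiener space in which time is supplied by a continuous resolution of the identity.

The proof in [13] computes two likelihood ratios. It needs the Itô integral on the abstract space, Girsanov's theorem, a localization by stopping times, and the theorem that the innovation is a Wiener process. The underlying formula for relative entropy goes back to Föllmer [7]. Its streamlined treatments by Üstünel [15], Léonard [11] and Lehec [10] also rest on Itô calculus and Girsanov's theorem. For the classical channel, Guo, Shamai and Verdú [8] gave an infinitesimal argument based on a small signal to noise expansion. Liu and Han [12] compared that channel with its sampled versions under regularity conditions on the encoder.

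The aim of this paper is to prove the theorem of [13] without any of these tools. By the Donsker–Varadhan formula, it is enough to estimate the expectations of test functions of the output. We do so on a finite grid of times, replacing each increment of the signal by its conditional mean given the observed past. To first order the replacement has no effect on the expectation, and this observation takes the place of the innovation theorem. Since the conditional mean is already known when the step begins, the Cameron–Martin formula then takes the place of Girsanov's theorem.

Several ingredients are borrowed. Exponential test functions are used for the lower bound on entropy as in [11]. The functions $V_k$ below are Fleming's logarithmic transform [6], which underlies the variational formula of Boué and Dupuis [3] and Borell [2] (see [18] for abstract Wiener spaces). Freezing the gradient of such a function on a grid is a familiar device, used together with Itô's formula in [16], for example. Replacing one increment at a time is Lindeberg's method. The contribution here is the way these are combined, which I have not found in the literature.

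Section 2 describes the model and recalls the standard facts about entropy that are needed. Section 3 states and proves the theorem. Section 4 contains two examples, which the proof does not use.

## 2. Preliminaries.

The model has four components.

**M1.** An abstract Wiener space $(\Omega,H,\mu)$. Thus $\Omega$ is a separable Banach space, $\Omega^*\subset H\subset\Omega$ densely, and under $\mu$ each functional $\langle\cdot,l\rangle$, $l\in\Omega^*$, has law $N(0,|l|_H^2)$. For $h\in H$ we have $\langle h,l\rangle=(h,l)_H$.

**M2.** A strongly continuous increasing family $\{\pi_t,\ 0\le t\le1\}$ of orthogonal projections of $H$, with $\pi_0=0$, $\pi_1=\mathrm{Id}$ and $\pi_t\Omega^*\subset\Omega^*$.

The past and the future at time $t$ are the $\sigma$-algebras

$$\mathcal B_t=\sigma(\langle\cdot,\pi_tl\rangle,\ l\in\Omega^*),\qquad \mathcal B^t=\sigma(\langle\cdot,l-\pi_tl\rangle,\ l\in\Omega^*).$$

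They are generated by orthogonal Gaussian families, so they are independent under $\mu$. For an $\Omega$-valued random variable $\mathbf z$, let $\mathcal F^{\mathbf z}_t$ be $\mathbf z^{-1}(\mathcal B_t)$ augmented by the null sets. An $H$-valued random variable $\mathbf a$ is *$\mathbf z$-adapted* if $(\mathbf a,\pi_tl)_H$ is $\mathcal F_t^{\mathbf z}$-measurable for all $t$ and all $l\in\Omega^*$.

**M3.** A message $\mathbf x$ with values in a Polish space $X$, a signal $\mathbf u\in L^2(P;H)$, and an $\Omega$-valued noise $\mathbf w$ and output $\mathbf y$, such that

$$\mathbf y=\mathbf u+\mathbf w,\qquad \mathbf u=U(\mathbf x,\mathbf y). \tag{2.1}$$

Here $U:X\times\Omega\to H$ is measurable and nonanticipative, which means that $U(x,\mathbf z)$ is $\mathbf z$-adapted for every $x$ and $\mathbf z$.

Call a pair $(\mathbf y,\mathbf w)$ *causal* if

$$P(\mathbf y\in A,\ \mathbf w\in B)=P(\mathbf y\in A)\,\mu(B),\qquad A\in\mathcal B_t,\ B\in\mathcal B^t,\ 0\le t\le 1. \tag{2.2}$$

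Taking $t=0$ shows that $\mathbf w$ then has law $\mu$.

**M4.** For almost every $x$, the pair $(\mathbf y,\mathbf w)$ is causal under its conditional law given $\mathbf x=x$. In words, the future noise is independent of the message and the past output.

**Remark 2.1.** These assumptions include the model of [13]. There $\mathbf w$ is taken to be a Wiener process of a filtration $\{\mathcal F_t\}$, so its increments after time $t$ are independent of $\mathcal F_t$ (see the proofs of Lemma 3.8 and Proposition 3.10 of [13]). Moreover, the conditional law of $\mathbf y$ given $\mathbf x=x$ is that of an $\{\mathcal F_t\}$-adapted solution of $\mathbf y_x=U(x,\mathbf y_x)+\mathbf w$ (see (2.6) and (2.8) there). Each pair $(\mathbf y_x,\mathbf w)$ is therefore causal. Since $\mathbf w=\mathbf y-U(\mathbf x,\mathbf y)$, its law is the conditional law of $(\mathbf y,\mathbf w)$, and M4 follows. Example 4.2 shows that M4 cannot be dropped.

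We write $\|\mathbf a\|=(E|\mathbf a|^2)^{1/2}$ for random vectors in $H$ or in $\mathbb R^d$. The $\mathbf y$-adapted elements of $L^2(P;H)$ form a closed subspace $\mathcal A$. The *causal estimator* $\widehat{\mathbf u}$ is the orthogonal projection of $\mathbf u$ on $\mathcal A$. For the channel (1.1), $\|\mathbf u-\widehat{\mathbf u}\|^2$ is the error (1.2).

Given $n$, put $t_k=k2^{-n}$ and $\Delta_k=\pi_{t_{k+1}}-\pi_{t_k}$ for $0\le k<2^n$. The $\Delta_k$ are mutually orthogonal projections whose sum is the identity. Since $t\mapsto\pi_th$ is uniformly continuous,

$$\max_k|\Delta_kh|_H\to0\quad\text{as }n\to\infty,\qquad h\in H. \tag{2.3}$$

If each $\mathbf a_k\in L^2(P;\Delta_kH)$ is $\mathcal F^{\mathbf y}_{t_k}$-measurable, then $\sum_k\mathbf a_k\in\mathcal A$, because $\pi_t\mathbf a_k=0$ for $t\le t_k$. Call such a sum *simple* if $\mathbf a_k=v_k(\mathbf y)$, where $v_k:\Omega\to\Delta_k\Omega^*$ is $\mathcal B_{t_k}$-measurable and has finite range. A simple element remains simple when the grid is refined, so the simple elements form a vector space. The following standard fact corresponds to Lemma 2.2 of [13].

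**Lemma 2.2.** *The simple elements are dense in $\mathcal A$.*

PROOF. Let $\mathbf a\in\mathcal A$ be orthogonal to all of them, and let $l\in\Omega^*$. The variable $m_k=(\mathbf a,\Delta_kl)_H$ is $\mathcal F^{\mathbf y}_{t_{k+1}}$-measurable. Testing $\mathbf a$ against $1_A(\mathbf y)\Delta_kl$, $A\in\mathcal B_{t_k}$, gives $E(m_k\mid\mathcal F^{\mathbf y}_{t_k})=0$. Hence the $m_k$ are orthogonal, and

$$E(\mathbf a,l)_H^2=\sum_kE(\Delta_k\mathbf a,\Delta_kl)_H^2\le\|\mathbf a\|^2\max_k|\Delta_kl|_H^2\to0 .$$

As $\Omega^*$ is dense in $H$, $\mathbf a=0$. □

*Relative entropy and mutual information.* Let $D(\nu\|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and $D(\nu\|\mu)=\infty$ otherwise. Write $\mu_{\mathbf z}$ for the law of $\mathbf z$, and $\mu_{\mathbf y|x}$ for the conditional law of $\mathbf y$ given $\mathbf x=x$. The mutual information is $I(\mathbf x;\mathbf y)=D(\mu_{\mathbf x,\mathbf y}\|\mu_{\mathbf x}\otimes\mu_{\mathbf y})$. Three textbook facts will be used.

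(i) The Donsker–Varadhan formula ([5], Lemma 1.4.3) states that

$$D(\nu\|\mu)=\sup_F\Big\{\int F\,d\nu-\log\int e^F\,d\mu\Big\}, \tag{2.4}$$

where $F$ ranges over the bounded Borel functions. By truncation, the supremum is unchanged if we allow all $F\in L^1(\nu)$ with $e^F\in L^1(\mu)$. It is also unchanged if we allow only

$$F=f(\langle\cdot,l_1\rangle,\dots,\langle\cdot,l_d\rangle),\qquad d\ge 1,\ l_i\in\Omega^*,\ f\in C_b^2(\mathbb R^d). \tag{2.5}$$

Indeed, $\Omega^*$ generates the Borel $\sigma$-algebra, so every bounded Borel function is the $(\mu+\nu)$-a.e. limit of a uniformly bounded sequence of functions (2.5).

(ii) By the Cameron–Martin formula ([1], Section 2.4), the translate of $\mu$ by a fixed $h\in H$ has relative entropy $\frac12|h|_H^2$ with respect to $\mu$. Thus (2.4) gives, for bounded Borel $G$,

$$\int G(\omega+h)\,\mu(d\omega)\le\log\int e^G\,d\mu+\tfrac12|h|_H^2. \tag{2.6}$$

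(iii) Expanding $D(\mu_{\mathbf x,\mathbf y}\|\mu_{\mathbf x}\otimes\mu)$ by the chain rule ([5], Theorem C.3.1) in each of the two orders gives the following identity in $[0,\infty]$:

$$\int D(\mu_{\mathbf y|x}\|\mu)\,\mu_{\mathbf x}(dx)=I(\mathbf x;\mathbf y)+D(\mu_{\mathbf y}\|\mu). \tag{2.7}$$

## 3. Mutual information and the causal error.

We can now state the main result, which is Theorem 3.1 of [13].

**Theorem 3.1.** *Under* M1–M4,

$$I(\mathbf x;\mathbf y)=\tfrac12E|\mathbf u-\widehat{\mathbf u}|_H^2. \tag{3.1}$$

*In particular, let $\mathbf y=\sqrt\gamma\,\mathbf x+\mathbf w$, where $\gamma>0$, $\mathbf w$ has law $\mu$, and $\mathbf x\in L^2(P;H)$ is independent of $\mathbf w$. Then*

$$I(\mathbf x;\mathbf y)=\frac\gamma2E|\mathbf x-\widehat{\mathbf x}|_H^2, \tag{3.2}$$

*so the causal error is the same for every choice of $\{\pi_t\}$.*

By (2.7), the task is to evaluate two relative entropies with respect to $\mu$. One formula covers both. It is proved in Section 3.1, and the theorem is deduced from it in Section 3.2.

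### 3.1. Relative entropy on $\Omega$.

The message plays no part in this subsection.

**Proposition 3.2.** *If $(\mathbf y,\mathbf w)$ is causal and $\mathbf y=\mathbf u+\mathbf w$ with $\mathbf u\in L^2(P;H)$, then*

$$D(\mu_{\mathbf y}\|\mu)=\tfrac12\|\widehat{\mathbf u}\|^2. \tag{3.3}$$

PROOF. *Lower bound.* Let $\mathbf v=\sum_kv_k(\mathbf y)$ be simple, and set

$$F(\omega)=\sum_k\Big(\langle\omega,v_k(\omega)\rangle-\tfrac12|v_k(\omega)|_H^2\Big).$$

The $k$th term is $\mathcal B_{t_{k+1}}$-measurable. Under $\mu$, conditionally on $\mathcal B_{t_k}$, the variable $\langle\omega,v_k(\omega)\rangle$ has law $N(0,|v_k|_H^2)$. Successive conditioning therefore gives $\int e^Fd\mu=1$. Also $F(\mathbf y)$ is integrable, and $E\langle\mathbf w,v_k(\mathbf y)\rangle=0$ by (2.2). Hence, by (2.4),

$$D(\mu_{\mathbf y}\|\mu)\ge EF(\mathbf y)=E(\mathbf u,\mathbf v)_H-\tfrac12\|\mathbf v\|^2=\tfrac12\|\widehat{\mathbf u}\|^2-\tfrac12\|\widehat{\mathbf u}-\mathbf v\|^2 .$$

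By Lemma 2.2 the last term can be made arbitrarily small.

*Upper bound.* Fix $F$ as in (2.5). We must show that

$$EF(\mathbf y)-\log\int e^Fd\mu\le\tfrac12\|\widehat{\mathbf u}\|^2. \tag{3.4}$$

On the $n$th grid, let $L_k\omega=(\langle\omega,\Delta_kl_i\rangle)_{i\le d}\in\mathbb R^d$, and put

$$W_k=L_k\mathbf w,\qquad S_k=L_k\mathbf u,\qquad Y_k=\sum_{j<k}(W_j+S_j)=(\langle\mathbf y,\pi_{t_k}l_i\rangle)_{i\le d}.$$

The Gaussian vectors $W_k$ are independent of one another. By (2.2), $W_k$ is also independent of $\mathcal F^{\mathbf y}_{t_k}$. For $0\le k\le2^n$ and $a\in\mathbb R^d$, define

$$V_k(a)=\log E\exp f\Big(a+\sum_{j\ge k}W_j\Big).$$

Then $e^{V_k(a)}=Ee^{V_{k+1}(a+W_k)}$, and the left side of (3.4) equals $EV_{2^n}(Y_{2^n})-V_0(Y_0)$. The function $V_k$ and its gradient are bounded. Its Hessian is the mean of $\nabla^2f$ plus the covariance of $\nabla f$ under a tilted probability measure. The Hessian therefore has operator norm at most $K=\sup|\nabla^2f|+\sup|\nabla f|^2$, for all $k$ and $n$.

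We compare the signal increment $S_k$ with its prediction. Let

$$\mathbf h_k=E(\Delta_k\mathbf u\mid\mathcal F^{\mathbf y}_{t_k}),\qquad \bar S_k=L_k\mathbf h_k=E(S_k\mid\mathcal F^{\mathbf y}_{t_k}).$$

Apply (2.6) to $G(\omega)=V_{k+1}(a+L_k\omega)$. For fixed $a\in\mathbb R^d$ and $h\in H$, this gives

$$EV_{k+1}(a+W_k+L_kh)\le V_k(a)+\tfrac12|h|_H^2.$$

Since $(Y_k,\mathbf h_k)$ is independent of $W_k$, we may substitute it for $(a,h)$ and average:

$$EV_{k+1}(Y_k+W_k+\bar S_k)\le EV_k(Y_k)+\tfrac12\|\mathbf h_k\|^2. \tag{3.5}$$

Now $Y_{k+1}=Y_k+W_k+S_k$, so the mean value theorem gives

$$\begin{aligned}&V_{k+1}(Y_{k+1})-V_{k+1}(Y_k+W_k+\bar S_k)\\&\qquad\le\nabla V_{k+1}(Y_k)\cdot(S_k-\bar S_k)+K|S_k-\bar S_k|\,\big(|W_k|+|S_k|+|\bar S_k|\big).\end{aligned} \tag{3.6}$$

The first term on the right has mean zero, because $Y_k$ is $\mathcal F^{\mathbf y}_{t_k}$-measurable. To bound the second, let $\sigma_k^2=\sum_i|\Delta_kl_i|_H^2$. Then $\|W_k\|=\sigma_k$, and

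$$\max\big(\|\bar S_k\|,\ \|S_k-\bar S_k\|\big)\le\|S_k\|\le\sigma_k\|\Delta_k\mathbf u\| .$$

By the Cauchy–Schwarz inequality, the second term has mean at most $C\sigma_k^2\|\Delta_k\mathbf u\|$, where $C=K(1+2\|\mathbf u\|)$. Adding (3.5) to the expectation of (3.6) and summing over $k$, we obtain

$$EF(\mathbf y)-\log\int e^Fd\mu\le\tfrac12\sum_k\|\mathbf h_k\|^2+C\sum_k\sigma_k^2\|\Delta_k\mathbf u\|. \tag{3.7}$$

The sum $\mathbf h=\sum_k\mathbf h_k$ belongs to $\mathcal A$, and

$$\|\mathbf h\|^2=\sum_k\|\mathbf h_k\|^2=E(\mathbf u,\mathbf h)_H=E(\widehat{\mathbf u},\mathbf h)_H\le\|\widehat{\mathbf u}\|\,\|\mathbf h\|.$$

So the first sum in (3.7) is at most $\|\widehat{\mathbf u}\|^2$. By the Cauchy–Schwarz inequality, the second sum is at most

$$\Big(\max_k\sigma_k\Big)\Big(\sum_i|l_i|_H^2\Big)^{1/2}\|\mathbf u\|,$$

which tends to zero as $n\to\infty$ by (2.3). This proves (3.4). □

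### 3.2. Proof of Theorem 3.1.

For almost every $x$, Proposition 3.2 applies under the conditional law given $\mathbf x=x$. Under that law $\mathbf u=U(x,\mathbf y)$ is square integrable and $\mathbf y$-adapted, so it is its own causal estimator. Therefore

$$D(\mu_{\mathbf y|x}\|\mu)=\tfrac12E\big(|\mathbf u|_H^2\,\big|\,\mathbf x=x\big).$$

Averaging (2.2) over $x$ shows that $(\mathbf y,\mathbf w)$ is also causal under $P$. Thus $D(\mu_{\mathbf y}\|\mu)=\frac12\|\widehat{\mathbf u}\|^2<\infty$, and (2.7) becomes

$$I(\mathbf x;\mathbf y)=\tfrac12\|\mathbf u\|^2-\tfrac12\|\widehat{\mathbf u}\|^2=\tfrac12\|\mathbf u-\widehat{\mathbf u}\|^2 .$$

For (3.2), take $X=H$ and $U(x,\omega)=\sqrt\gamma\,x$. Given $\mathbf x=x$, the output is a fixed translate of $\mathbf w$. Translations preserve $\mathcal B_t$, so M4 follows from the independence of $\mathcal B_t$ and $\mathcal B^t$ under $\mu$. □

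## 4. Two examples.

The first example recovers the Gaussian error formula in Theorem 4.1 of [13], without passing through the noncausal error.

**Example 4.1.** In (3.2), let $\mathbf x$ be centered Gaussian, and let its covariance operator have eigenvalues $\lambda_i$. In the Gaussian coordinates given by an orthonormal eigenbasis, $\mu$ is the product of the laws $N(0,1)$ and $\mu_{\mathbf y}$ is the product of the laws $N(0,1+\gamma\lambda_i)$. Relative entropy is additive over products, so (3.3) reads

$$\gamma\|\widehat{\mathbf x}\|^2=\sum_i\big(\gamma\lambda_i-\log(1+\gamma\lambda_i)\big).$$

Since $\|\mathbf x\|^2=\sum_i\lambda_i$, it follows that

$$E|\mathbf x-\widehat{\mathbf x}|_H^2=\gamma^{-1}\sum_i\log(1+\gamma\lambda_i).$$

The second example uses Tsirelson's drift [14] to show that M4 cannot be weakened to the independence of $\mathbf x$ and $\mathbf w$.

**Example 4.2.** Let $\Omega=C_0[0,1]$ with its usual time structure. For $j\ge0$, let $s_j(\omega)$ be the mean slope of $\omega$ on $J_j=(2^{-j-1},2^{-j}]$, and write $\{r\}$ for the fractional part of $r$. Let $U(\omega)$ have derivative $\{s_{j+1}(\omega)\}$ on $J_j$. This map is nonanticipative and does not involve the message.

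Take $\mathbf x$ uniformly distributed on the two points $0$ and $\frac12$, and independent of the Brownian motion $\mathbf w$. Put

$$a_0=\mathbf x,\qquad a_{j+1}=\{a_j-s_j(\mathbf w)\}.$$

Let $\mathbf u$ have derivative $a_{j+1}$ on $J_j$, and set $\mathbf y=\mathbf u+\mathbf w$. Then $\{s_j(\mathbf y)\}=a_j$ for all $j$. Hence $\mathbf u=U(\mathbf y)$, so M1–M3 hold and $\widehat{\mathbf u}=\mathbf u$. However, $\mathbf x=\{s_0(\mathbf y)\}$, so $I(\mathbf x;\mathbf y)=\log2$ and (3.1) fails.

## REFERENCES

[1] Bogachev, V. I. (1998). *Gaussian Measures*. Amer. Math. Soc., Providence, RI.

[2] Borell, C. (2000). Diffusion equations and geometric inequalities. *Potential Anal.* **12** 49–71.

[3] Boué, M. and Dupuis, P. (1998). A variational representation for certain functionals of Brownian motion. *Ann. Probab.* **26** 1641–1659.

[4] Duncan, T. E. (1970). On the calculation of mutual information. *SIAM J. Appl. Math.* **19** 215–220.

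[5] Dupuis, P. and Ellis, R. S. (1997). *A Weak Convergence Approach to the Theory of Large Deviations*. Wiley, New York.

[6] Fleming, W. H. (1978). Exit probabilities and optimal stochastic control. *Appl. Math. Optim.* **4** 329–346.

[7] Föllmer, H. (1985). An entropy approach to the time reversal of diffusion processes. In *Stochastic Differential Systems*. *Lecture Notes in Control and Inform. Sci.* **69** 156–163. Springer, Berlin.

[8] Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* **51** 1261–1282.

[9] Kadota, T. T., Zakai, M. and Ziv, J. (1971). Mutual information of the white Gaussian channel with and without feedback. *IEEE Trans. Inform. Theory* **17** 368–371.

[10] Lehec, J. (2013). Representation formula for the entropy and functional inequalities. *Ann. Inst. H. Poincaré Probab. Statist.* **49** 885–899.

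[11] Léonard, C. (2012). Girsanov theory under a finite entropy condition. In *Séminaire de Probabilités XLIV*. *Lecture Notes in Math.* **2046** 429–465. Springer, Berlin.

[12] Liu, X. and Han, G. (2019). On continuous-time Gaussian channels. *Entropy* **21** 67.

[13] Mayer-Wolf, E. and Zakai, M. (2007). Some relations between mutual information and estimation error in Wiener space. *Ann. Appl. Probab.* **17** 1102–1116.

[14] Tsirelson, B. S. (1975). An example of a stochastic differential equation having no strong solution. *Theory Probab. Appl.* **20** 416–418.

[15] Üstünel, A. S. (2009). Entropy, invertibility and variational calculus of adapted shifts on Wiener space. *J. Funct. Anal.* **257** 3655–3689.

[16] van Handel, R. (2018). The Borell–Ehrhard game. *Probab. Theory Related Fields* **170** 555–585.

[17] Zakai, M. (2005). On mutual information, likelihood ratios, and estimation error for the additive Gaussian channel. *IEEE Trans. Inform. Theory* **51** 3017–3024.

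[18] Zhang, X. (2009). A variational representation for random functionals on abstract Wiener spaces. *J. Math. Kyoto Univ.* **49** 475–490.
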